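\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\DeclareMathOperator{\exc}{exc}

\title[Edge-Minimum Uniquely Colorable Graphs of Large Girth]
{Uniquely Vertex Colorable Graphs with \\ Fewest Edges and Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A uniquely $k$-colorable graph on $n$ vertices has at least $(k-1)n-\binom{k}{2}$ edges, and Xu conjectured that a graph attaining this bound contains a $k$-clique. The known counterexamples contain a clique of size $k-1$. In this paper, we prove that for every $k$ the bound is attained by graphs of arbitrarily large girth. This gives the Bollob\'as--Sauer theorem with the least possible number of edges. We then show that list coloring problems can be encoded in graphs of large girth at no cost in edges. As an application, we prove that for each $k\geq 3$ it is coNP-complete to decide whether a graph with $(k-1)n-\binom{k}{2}$ edges is uniquely $k$-colorable, even when the girth is large and a coloring is given.
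\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple, and we write $[k]=\{1,\ldots,k\}$. A \emph{$k$-coloring} of a graph $G=(V,E)$ is a map $V\to[k]$ that gives different colors to adjacent vertices; thus colorings are always proper. We call $G$ \emph{uniquely $k$-colorable} if its chromatic number is $k$ and any two of its $k$-colorings differ by a permutation of $[k]$. The \emph{girth} of $G$ is the length of a shortest cycle, and it is infinite for a forest.

In a uniquely $k$-colorable graph, any two color classes induce a connected subgraph, since otherwise their colors could be exchanged on one component. Summing over pairs of classes gives the following bound \cite{trus,xu}.

\begin{thm}[Truszczy\'nski, Xu]\label{thm_bound}
A uniquely $k$-colorable graph on $n$ vertices has at least $(k-1)n-\binom{k}{2}$ edges. Equality holds if and only if every two color classes induce a tree.
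\end{thm}

We call the graphs for which equality holds \emph{$k$-extremal}. The $2$-extremal graphs are the trees with at least one edge. For any $k$, one obtains $k$-extremal graphs by starting with a $k$-clique and repeatedly adding a vertex with $k-1$ neighbors of distinct colors. Xu \cite{xu} conjectured that every $k$-extremal graph contains a $k$-clique. This question, and the relation between the clique number and the number of surplus edges, were studied in \cite{dan,dn}.

Akbari, Mirrokni, and Sadjad \cite{ams1} disproved the conjecture with a triangle-free $3$-extremal graph on $24$ vertices, which Hillar and Windfeldt \cite{hw} later verified using Gr\"obner bases. Counterexamples for larger $k$ are obtained by joining this graph to a clique of size $k-3$, so they have clique number $k-1$ (see the account in \cite{mohr}). This leaves open whether the conjecture is nearly true. As far as we know, no triangle-free $k$-extremal graph was known for any $k\geq4$, and none of girth at least $5$ for any $k\geq 3$.

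If the number of edges is unrestricted, then short cycles can be avoided. Triangle-free uniquely colorable graphs were found by Harary, Hedetniemi, and Robinson \cite{hhr} for $k=3$ and by Ne\v{s}et\v{r}il \cite{nes} for all $k$. The general result is from \cite{bs}.

\begin{thm}[Bollob\'as--Sauer]\label{thm_bs}
For all $k\geq2$ and $g\geq 3$, there is a uniquely $k$-colorable graph of girth at least $g$.
\end{thm}

Our main theorem says that this can be achieved without a single edge beyond those required by Theorem \ref{thm_bound}.

\begin{thm}\label{thm_main}
Let $k\geq2$ and $g\geq3$. For every sufficiently large $n$, there is a uniquely $k$-colorable graph with $n$ vertices, girth at least $g$, and exactly
\[
(k-1)n-\binom{k}{2}
\]
edges.
\end{thm}

Hence Xu's conjecture remains false if the $k$-clique is replaced by a triangle, or by any other fixed graph containing a cycle.

The proof starts from Tutte's construction \cite{descartes}, in which a graph is attached to each edge of a hypergraph of large chromatic number. Sparse versions of this construction were given by Kostochka and Ne\v{s}et\v{r}il \cite{kn} and by Alon, Kostochka, Reiniger, West, and Zhu \cite{akrwz}. In every coloring, some hyperedge is monochromatic, and this determines the colors of the graph attached to it. The difficulty is that we do not know which hyperedge this is, and an extremal graph has no edges to spare on the others. We overcome it with a gadget, the \emph{switch}, that combines two alternative reasons for a vertex to have a given color while using exactly $k-1$ edges per vertex.

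\begin{ex}\label{ex_switch}
We describe the switch for $k=3$, ignoring girth. Given vertices $q,\alpha,\beta$, add four vertices $y,z,s,t$ and eight edges: the edges $qy$ and $yz$, edges from $s$ to $y,z,\alpha$, and edges from $t$ to $y,z,\beta$. In a $3$-coloring, the three neighbors of $s$ cannot have distinct colors, and the same holds for $t$. It follows that if \emph{either} $\alpha$ \emph{or} $\beta$ has the color of $q$, then so does $z$. Moreover, when $q,\alpha,\beta$ have colors $1,1,2$, there is just one way to color the new vertices: $y,z,s,t$ receive $2,1,3,3$. \qed
\end{ex}

The construction also shows that extremal graphs are as complicated as list coloring allows. To state this, we need some notation. A \emph{list assignment} $L$ gives each vertex $v$ of a graph $H$ a nonempty set $L(v)\subseteq[k]$, and an \emph{$L$-coloring} is a $k$-coloring in which each vertex has a color from its list. We define the \emph{excess} in the two settings by
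\begin{equation*}
\begin{split}
\exc(H,L) &= |E(H)|-\sum_{v\in V(H)}\bigl(|L(v)|-1\bigr),\\
\exc_k(G) &= |E(G)|-(k-1)|V(G)|+\binom{k}{2}.
\end{split}
\end{equation*}
Uniquely list colorable graphs of excess zero were studied, by algebraic methods, in \cite{ams2}.

\begin{thm}\label{thm_list}
Fix $k\geq3$ and $g\geq3$. Given a graph $H$ of girth at least $g$ and a list assignment $L$, one can construct in polynomial time a graph $G$ with the following properties:
\begin{enumerate}
\item $G$ has girth at least $g$ and contains $H$ as an induced subgraph.
\item The number of $k$-colorings of $G$ is $k!$ times the number of $L$-colorings of $H$.
\item $\exc_k(G)=\exc(H,L)$.
\end{enumerate}
\end{thm}

Since a clique is not the reason for the unique colorability of an extremal graph, one may ask for some other reason that is easy to verify. Testing unique colorability is intractable for general graphs \cite{dailey}, but the extremal ones might have been an exception. Our last result shows that they are not.

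\begin{thm}\label{thm_hard}
Fix $k\geq3$ and $g\geq3$. The following problem is \textup{coNP}-complete: given a graph $G$ of girth at least $g$ and a $k$-coloring of $G$ in which every two color classes induce a tree, decide whether $G$ is uniquely $k$-colorable.
\end{thm}

The graphs in this theorem have exactly $(k-1)n-\binom{k}{2}$ edges. Therefore, unless $\mathrm{NP}=\mathrm{coNP}$, the $k$-extremal graphs have no characterization by certificates that can be checked in polynomial time.

\begin{rem}\label{rem_ideal}
These results have a direct algebraic reading. Let $\k$ be an algebraically closed field whose characteristic does not divide $k$, let $R=\k[x_1,\ldots,x_n]$, and for a graph $G$ on $n>k$ vertices set
\[
I_{G,k}=\langle x_i^k-1 : i\in V\rangle+\left\langle \frac{x_i^k-x_j^k}{x_i-x_j} : \{i,j\}\in E\right\rangle .
\]
Hillar and Windfeldt \cite{hw} proved that $G$ is uniquely $k$-colorable exactly when $\dim_{\k}R/I_{G,k}=k!$, and they derived several algorithms from this and equivalent conditions. Theorem \ref{thm_main} says that the least number of edge polynomials needed to reach dimension $k!$ does not depend on the girth, once $n$ is large. Theorem \ref{thm_hard} says that their conditions are coNP-complete to test on ideals with this least number of edge polynomials.
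\end{rem}

The paper is arranged as follows. Section \ref{sec_prelim} collects the tools that control girth and the number of edges. In Section \ref{sec_gadgets}, we build the gadgets, and in Section \ref{sec_uvc}, we assemble them to prove Theorem \ref{thm_main}. Theorem \ref{thm_list} is proved in Section \ref{sec_list}. The proof of Theorem \ref{thm_hard} is in Section \ref{sec_alg}, along with two open questions.

\section{Combinatorial Preliminaries}\label{sec_prelim}

Throughout this section, $k\geq3$ and $g\geq3$ are fixed. The only substantial result that we quote for Theorem \ref{thm_main} is the following one \cite{eh,lovasz}; see also \cite{akrwz}. The \emph{incidence graph} of a hypergraph is the bipartite graph joining each edge to the vertices it contains.

\begin{thm}[Erd\H{o}s--Hajnal]\label{thm_eh}
For every $r\geq2$, there is a finite $r$-uniform hypergraph $(X,\mathcal{E})$ whose incidence graph has girth at least $2g$, such that every map $X\to[k]$ is constant on some edge $e\in\mathcal{E}$.
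\end{thm}

A set of vertices is \emph{scattered} if any two of its elements are at distance at least $g$. Vertices in different components are at infinite distance. Most of our girth estimates come from the next observation.

\begin{lem}\label{lem_attach}
Let $G$ and $F$ be disjoint graphs of girth at least $g$, and let $W$ and $W'$ be scattered in $G$ and $F$, respectively. Let $W_0\subseteq W$, and form $G'$ from $G\cup F$ by joining each vertex of $W_0$ to exactly one vertex of $F$. Then:
\begin{enumerate}
\item $G'$ has girth at least $g$.
\item $(W\setminus W_0)\cup W'$ is scattered in $G'$.
\item If $w\in W_0$ and its neighbor in $F$ is at distance at least $g$ from $W'$ in $F$, then $(W\setminus W_0)\cup W'\cup\{w\}$ is scattered in $G'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q$ be a cycle of $G'$, or a path of $G'$ with both ends in $V(F)\cup W$, and suppose that $Q$ has length less than $g$. Then $Q$ is not a cycle of $G$. If $Q$ contained an edge of $G$, a maximal subpath of $Q$ in $G$ through that edge would join two distinct vertices of $W$, which is impossible. So $Q$ has no edge of $G$. Each vertex of $G$ lies on at most one of the remaining edges, and so $Q$ lies in $F$ except possibly for end vertices in $W_0$. All three statements follow.
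\end{proof}

Attaching a graph in this way uses up part of a scattered set. The next lemma will let us replenish the supply. We set
\[
\Delta=2k-2 \quad\text{and}\quad M=k\Delta^g .
\]

\begin{lem}\label{lem_growth}
Color each positive integer by its residue in $[k]$ modulo $k$. There are graphs $F_s$ on $\{1,\ldots,s\}$, for $s\geq kM$, with the following properties:
\begin{enumerate}
\item The vertices $1,\ldots,kM$, called \emph{roots}, are pairwise nonadjacent. Every other vertex has exactly $k-1$ smaller neighbors, one of each color other than its own.
\item $F_s$ has girth at least $g$ and maximum degree at most $\Delta$.
\item If $s\geq k^2(M+N)\Delta^g$, then $F_s$ has a scattered set with $N$ vertices of each color, all at distance at least $g$ from every root.
\end{enumerate}
Moreover, $F_s$ and the set in $(3)$ can be found in time polynomial in $s$.
\end{lem}
\begin{proof}
Start with the roots and add the other vertices in order, in rounds of $k$. Define the \emph{capacity} of a color to be the sum of $\Delta-\deg(v)$ over the current vertices $v$ of that color. It is initially $M\Delta$. During a round, a color loses $k-1$ units to the new vertices of other colors and gains $\Delta-(k-1)=k-1$ units from its own new vertex. Its capacity is therefore always at least $M\Delta-(k-1)>(M-1)\Delta$. It follows that there are always at least $M$ vertices of each color with degree less than $\Delta$.

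A ball of radius $g-1$ has fewer than $\Delta^g$ vertices. Hence the $k-1$ neighbors of the next vertex can be chosen greedily to have degree less than $\Delta$ and to form a scattered set. This proves $(1)$ and $(2)$. The set in $(3)$ is also chosen greedily: each color has at least $k(M+N)\Delta^g$ vertices, and we need to avoid at most $k(M+N)$ balls of radius $g-1$.
\end{proof}

To count edges, we let our graphs carry lists. A color missing from a list should be thought of as an edge that will be added at the very end of the construction.

\begin{defn}[Exactness]\label{def_exact}
A \emph{marked graph} is a graph $G$ together with a list assignment $L$ and an $L$-coloring $\nu$. It is \emph{exact} if $\exc(G,L)=0$ and $\nu$ is its only $L$-coloring.

An \emph{extension} of a marked graph is a marked graph obtained by adding new vertices, with their lists and their $\nu$-colors, and edges that have at least one new end. The extension is \emph{exact} if it leaves the excess unchanged and $\nu$ is its only $L$-coloring that agrees with $\nu$ on the old vertices.
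\end{defn}

A sequence of exact extensions is an exact extension, and an exact extension of an exact marked graph is exact. We use two conventions for marked graphs. New vertices have the list $[k]$ unless we say otherwise, and ``a vertex of color $i$'' means a vertex $v$ with $\nu(v)=i$.

We shall also need to follow arbitrary $k$-colorings $\varphi$, which need \emph{not} respect the lists. A set $S$ of vertices is \emph{aligned} under $\varphi$ if there is a permutation $\pi$ of $[k]$ with $\varphi=\pi\circ\nu$ on $S$.

The simplest exact extension adds an isolated vertex whose list has one element. The next simplest adds a \emph{gate}: a new vertex of some color $i$, joined to $k-1$ old vertices, one of each color other than $i$. If $\varphi=\pi\circ\nu$ on these $k-1$ vertices, then the same holds at the gate.

Finally, let $W_0$ be a set with $(k-1)M$ vertices of each color. To \emph{grow from $W_0$} is to add a copy of $F_s$ and join each root to one vertex of $W_0$ of each color other than its own, using every vertex of $W_0$ exactly once. This is a sequence of $s$ gates. If $W_0$ is scattered, then Lemma \ref{lem_attach} applies to it.

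\section{Amplifiers and Switches}\label{sec_gadgets}

Theorem \ref{thm_main} will follow from the next statement, which is suited to induction.

\begin{prop}\label{prop_ind}
For all $k\geq2$, $g\geq3$, and $N\geq1$, there is a $k$-extremal graph of girth at least $g$ that has a scattered set with $N$ vertices in each color class.
\end{prop}

For $k=2$, a long path will do. In this section and the next, we fix $k\geq3$ and $g\geq3$ and assume the proposition for $k-1$. We may then fix a $(k-1)$-extremal graph $\Gamma$ of girth at least $g$, together with a scattered set that has $(k-1)M$ vertices in each color class. The elements of this set will be called \emph{ports}. We put
\[
\gamma=|V(\Gamma)| \quad\text{and}\quad r=\gamma+(k-1)M .
\]

Let $S$ be a set of $\gamma$ vertices of color $a$ in a marked graph. The \emph{cone} over $S$ is a new copy of $\Gamma$, joined to $S$ by a perfect matching, whose classes receive the colors in $[k]\setminus\{a\}$. The number of new edges is
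\begin{equation}\label{eq_cone}
(k-2)\gamma-\binom{k-1}{2}+\gamma=(k-1)\gamma-\binom{k-1}{2}.
\end{equation}
If a $k$-coloring $\varphi$ is constant on $S$, then it uses only the other $k-1$ colors on the copy of $\Gamma$. As $\Gamma$ is uniquely $(k-1)$-colorable, the union of $S$ and its cone is then aligned under $\varphi$.

To \emph{pin} a set $C\subseteq[k]\setminus\{a\}$ in the cone, choose a vertex of color $i$ in it for each $i\in C$, and delete from its list all $j\in C$ with $j>i$. This deletes $\binom{|C|}{2}$ list entries. If an $L$-coloring equals $\pi\circ\nu$ on the cone and $\pi(C)=C$, then $\pi(i)\leq i$ for all $i\in C$, so $\pi$ is the identity on $C$. In particular, by (\ref{eq_cone}), a cone in which all of $[k]\setminus\{a\}$ is pinned is an exact extension.

Our first gadget turns a monochromatic set of fixed size into as many aligned vertices as we like.

\begin{lem}[Amplifier]\label{lem_amp}
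Let $S$ be a set of $r$ vertices of the same color in a marked graph, and let $N\geq1$. There is an exact extension whose new vertices induce a graph $D$ with the following properties:
\begin{enumerate}
\item $D$ has girth at least $g$. Each vertex of $S$ has exactly one neighbor in $D$, and no other old vertex has any.
\item $D$ has a scattered set $P$ with $N$ vertices of each color. In $D$, this set is at distance at least $g$ from every vertex with a neighbor in $S$.
\item If a $k$-coloring $\varphi$ is constant on $S$, then $S\cup V(D)$ is aligned under $\varphi$.
\item Exactly $\binom{k-1}{2}$ entries are missing from the lists in $D$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a$ be the color of $S$, and split $S$ into sets $S_1$ and $S_2$ of sizes $\gamma$ and $(k-1)M$. Add a cone over $S_1$ and pin $[k]\setminus\{a\}$. Then grow from the union of $S_2$ and the ports of the cone, with $s$ large enough for Lemma \ref{lem_growth}$(3)$ to give a set $P$. Both steps are exact, and $(3)$ and $(4)$ follow from the properties of cones and gates.

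The graph $D$ consists of $F_s$ attached to $\Gamma$ at the ports. By Lemma \ref{lem_attach}, it has girth at least $g$ and $P$ is scattered in it. Every vertex with a neighbor in $S$ is a root or lies in $\Gamma$, and a path in $D$ from $P$ to such a vertex must reach a root. This proves $(1)$ and $(2)$.
\end{proof}

We call $S$ the \emph{input} and $P$ the \emph{output} of the amplifier. The next lemma is the heart of the paper. It is the version of Example \ref{ex_switch} for $k$ colors and girth $g$.

\begin{lem}[Switch]\label{lem_switch}
Let $a\neq b$ be colors. In a marked graph, let $q$ be a vertex of color $a$, let $A$ be a set of $\gamma$ other vertices of color $a$, and let $B$ be a set of $\gamma$ vertices of color $b$. There is an exact extension whose new vertices induce a graph $D$, with two distinguished vertices $y\neq z$, such that:
\begin{enumerate}
\item $D$ has girth at least $g$. Each vertex of $\{q\}\cup A\cup B$ has exactly one neighbor in $D$, and no other old vertex has any. The neighbor of $q$ is $y$.
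\item $\nu(z)=a$.
\item If a $k$-coloring $\varphi$ takes the value $\varphi(q)$ on all of $A$, or on all of $B$, then $\varphi(z)=\varphi(q)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C=[k]\setminus\{a,b\}$. Add a cone $\Gamma_A$ over $A$ and a cone $\Gamma_B$ over $B$, and pin $C$ in both. Add vertices $y$ and $z$ with $\nu(y)=b$ and $\nu(z)=a$, and the edges $qy$ and $yz$. For each of the two cones and each $i\in C$, choose two ports of color $i$, and join one of them to $y$ and the other to $z$. Then $\nu$ is proper and $(2)$ holds. Statement $(1)$ follows from Lemma \ref{lem_attach}, applied to the graph $\Gamma_A\cup\Gamma_B$ and the single edge $yz$.

To prove $(3)$, consider the cone over a set on which $\varphi$ takes the value $\varphi(q)$. This cone is aligned. Its classes indexed by $C$ therefore receive $k-2$ distinct colors, all different from $\varphi(q)$. Both $y$ and $z$ have a neighbor in each of these classes, so each receives either $\varphi(q)$ or the one remaining color. Since $y$ is adjacent to $q$, it receives the remaining color. Since $z$ is adjacent to $y$, we get $\varphi(z)=\varphi(q)$.

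It remains to verify exactness. By (\ref{eq_cone}) and the identity $\binom{k-1}{2}=\binom{k-2}{2}+k-2$, the number of new edges is
\[
2\left[(k-1)\gamma-\binom{k-1}{2}\right]+4(k-2)+2=(k-1)(2\gamma+2)-2\binom{k-2}{2}.
\]
The right-hand side is the sum of $|L(v)|-1$ over the new vertices, so the excess is unchanged.

Now let $\varphi$ be an $L$-coloring that agrees with $\nu$ on the old vertices. Applying $(3)$ to $A$ gives $\varphi(z)=a$. On $\Gamma_B$, we have $\varphi=\pi\circ\nu$ for a permutation $\pi$ that fixes $b$. The edges at $z$ show that $a\notin\pi(C)$, and so $\pi(C)=C$. Because $C$ is pinned, $\pi$ is the identity. The vertex $y$ now has neighbors of every color in $C\cup\{a\}$, which gives $\varphi(y)=b$. Finally, on $\Gamma_A$ we have $\varphi=\pi'\circ\nu$ for a permutation $\pi'$ that fixes $a$. The edges at $y$ show that $\pi'(C)=C$, so $\pi'$ is the identity as well. Thus $\varphi=\nu$.
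\end{proof}

\begin{rem}
The hypothesis $a\neq b$ is essential to this argument. For a general coloring $\varphi$, the two cones play the same role. Under $\nu$ they play different roles: the cone over $A$ determines $z$, and the cone over $B$ is then used to determine $y$. This is why the second alternative costs no extra edges.
\end{rem}

We next combine the two gadgets into an operation that can be iterated. Given a vertex $q$, we say that a set $S$ is \emph{active} under $\varphi$ if $\varphi(v)=\varphi(q)$ for all $v\in S$.

\begin{lem}\label{lem_merge}
Let $W$ be a scattered set in a marked graph of girth at least $g$, and let $\{q\}$, $S$, and $T$ be disjoint subsets of $W$ with $|S|=|T|=r$. Suppose that $\{q\}\cup S$ has color $1$ and that $T$ has color $b\neq1$. Then there is an exact extension of girth at least $g$, with a set $S'$ of $r$ new vertices of color $1$, such that:
\begin{enumerate}
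\item $(W\setminus(S\cup T))\cup S'$ is scattered.
\item Under any $k$-coloring for which $S$ or $T$ is active, $S'$ is active.
\end{enumerate}
\end{lem}
\begin{proof}
Add amplifiers with inputs $S$ and $T$, taking $N=rg\gamma$, and let $P_S$ and $P_T$ be their outputs. By Lemma \ref{lem_attach}, the girth is still at least $g$ and $(W\setminus(S\cup T))\cup P_S\cup P_T$ is scattered. Split the vertices of color $1$ in $P_S$ into sets $A_1,\ldots,A_{rg}$ of size $\gamma$, and split the vertices of color $b$ in $P_T$ into sets $B_1,\ldots,B_{rg}$ of size $\gamma$.

Put $z_0=q$. For $i=1,\ldots,rg$, apply Lemma \ref{lem_switch} to $z_{i-1}$, $A_i$, and $B_i$, and call the resulting objects $D_i$, $y_i$, and $z_i$. Let
\[
S'=\{z_g,z_{2g},\ldots,z_{rg}\}.
\]
The vertices of the switches induce a graph $F$ that consists of $D_1,\ldots,D_{rg}$ and the bridges $z_{i-1}y_i$ for $i\geq2$. So $F$ has girth at least $g$. In $F$, the distance between $z_i$ and $z_j$ is at least $2|i-j|$, and the distance between $y_1$ and $z_i$ is at least $2i-1$. Lemma \ref{lem_attach}, with $w=q$ in its third part, now gives the bound on the girth and statement $(1)$.

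If $S$ is active, then so is every $A_i$, by Lemma \ref{lem_amp}$(3)$. Likewise, if $T$ is active, then so is every $B_i$. In either case, Lemma \ref{lem_switch}$(3)$ and induction on $i$ show that every $z_i$ receives the color of $q$.
\end{proof}

\section{Unique Vertex Colorability}\label{sec_uvc}

To use Lemma \ref{lem_merge}, we need a family of sets of which at least one is always active. Only one member of the family may have color $1$, since each later step needs a set of a different color. The next lemma provides such a family.

\begin{lem}\label{lem_cover}
There is an exact marked graph of girth at least $g$, with a vertex $q$ whose list is $\{1\}$ and disjoint sets $T_0,\ldots,T_m$ of $r$ other vertices each, such that:
\begin{enumerate}
\item $\{q\}\cup T_0\cup\cdots\cup T_m$ is scattered.
\item $T_0$ has color $1$, and for $i\geq1$, the set $T_i$ has a single color different from $1$.
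\item Under every $k$-coloring, at least one $T_i$ is active.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(X,\mathcal{E})$ be the $r$-uniform hypergraph of Theorem \ref{thm_eh}. Begin with the edgeless graph on $X\cup\{q\}$, with all lists equal to $\{1\}$. This is exact. For each $e\in\mathcal{E}$, add an amplifier $D_e$ with input $e$ and output $P_e$, taking $N=r+2(k-1)r^2g$.

We first check the girth. A cycle that is not contained in a single $D_e$ visits distinct vertices $x_1,\ldots,x_t$ of $X$ in cyclic order, passing through some $D_{e_i}$ between $x_i$ and $x_{i+1}$. A vertex of $X$ has at most one neighbor in each amplifier, so $t\geq2$ and consecutive $e_i$ are different. Thus $x_1e_1\cdots x_te_tx_1$ is a closed walk without backtracking in the incidence graph. It contains a cycle, and hence $t\geq g$. Moreover, $q$ is isolated, and by Lemma \ref{lem_amp}$(2)$, a path from $P_e$ that leaves $D_e$ has length at least $g$. So $\{q\}\cup\bigcup_e P_e$ is scattered.

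We now define the sets. For each $e\in\mathcal{E}$ and each color $j\neq1$, let $T(e,j)$ consist of $r$ vertices of color $j$ in $P_e$. Next, add a set $T_0$ of $r$ isolated vertices with list $\{1\}$. For each $e\in\mathcal{E}$, each $h\in T_0$, and each color $j\neq1$, add a path
\begin{equation}\label{eq_leg}
h=u_0,\ u_1,\ \ldots,\ u_{2rg},
\end{equation}
in which $u_t$ has color $j$ for odd $t$ and color $1$ for even $t$. For $t\geq1$, join $u_t$ to one vertex of $P_e$ of each color outside $\{1,j\}$. We choose all of these neighbors to be distinct and outside the sets $T(e,\cdot)$, as our value of $N$ permits. Each $u_t$ with $t\geq 1$ is a gate, so the marked graph remains exact. Put
\[
T(e,h,j)=\{u_{2g-1},u_{4g-1},\ldots,u_{2rg-1}\},
\]
which has color $j$. Let $T_1,\ldots,T_m$ be the sets $T(e,j)$ and $T(e,h,j)$ in any order. Then $(2)$ holds. The paths (\ref{eq_leg}) form a forest in which the union of $T_0$ and the sets $T(e,h,j)$ is scattered. Lemma \ref{lem_attach} therefore gives $(1)$ and the bound on the girth.

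To prove $(3)$, let $\varphi$ be a $k$-coloring. It is constant on some $e\in\mathcal{E}$, and so $\varphi=\pi\circ\nu$ on $P_e$ for some permutation $\pi$. If $\varphi(q)=\pi(j)$ with $j\neq1$, then $T(e,j)$ is active. Suppose then that $\varphi(q)=\pi(1)$ and that $T_0$ is not active. There is an $h\in T_0$ with $\varphi(h)=\pi(j)$ for some $j\neq1$. On the path (\ref{eq_leg}) for $e$, $h$, and $j$, the neighbors in $P_e$ leave only the colors $\pi(1)$ and $\pi(j)$. These must alternate, starting with $\pi(j)$ at $u_0$. Hence $\varphi(u_t)=\pi(1)=\varphi(q)$ for odd $t$, and $T(e,h,j)$ is active.
\end{proof}

We can now complete the induction.

\begin{proof}[Proof of Proposition \ref{prop_ind}]
Start with the marked graph of Lemma \ref{lem_cover}, and put $S_0=T_0$. For $i=1,\ldots,m$, apply Lemma \ref{lem_merge} with
\[
S=S_{i-1},\qquad T=T_i,\qquad W=\{q\}\cup S_{i-1}\cup T_i\cup\cdots\cup T_m,
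\]
and let $S_i$ be the resulting set $S'$. We obtain an exact marked graph $G_1$ of girth at least $g$. In it, $S_m$ is scattered, has color $1$, and is active under \emph{every} $k$-coloring.

Record the missing list entries, other than those of $q$, in the set
\[
Z=\{(v,i) : v\in V(G_1)\setminus\{q\},\ i\in[k]\setminus L(v)\}.
\]
Add an amplifier $D$ with input $S_m$ whose output $P$ has $N+|Z|$ vertices of each color. The result is an exact marked graph $G_2$ of girth at least $g$. In $G_2$, the set $P$ is scattered and is at distance at least $g$ from $V(G_1)$. Since $S_m$ is always active, $\{q\}\cup V(D)$ is aligned under every $k$-coloring of $G_2$.

For each $(v,i)\in Z$, add an edge from $v$ to a vertex of color $i$ in $P$, using a different vertex of $P$ each time. Call the resulting graph $G$, and let $n$ be its number of vertices. Because $\nu(v)\in L(v)$, the coloring $\nu$ is proper on $G$. We show that $G$ has the required properties.

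First, let $\varphi$ be a $k$-coloring of $G$. After permuting the colors, we may assume that $\varphi=\nu$ on $\{q\}\cup V(D)$. Then $\varphi$ respects the lists of these vertices, and the added edges force it to respect the lists of all other vertices. Since $G_2$ is exact, $\varphi=\nu$. As $\nu$ uses all $k$ colors, $G$ is uniquely $k$-colorable.

Second, the entries missing from the lists of $G_2$ are the $|Z|$ entries recorded above, the $k-1$ entries at $q$, and the $\binom{k-1}{2}$ entries in $D$. Since $\exc(G_2,L)=0$, we have
\[
|E(G)|=\sum_{v}\bigl(|L(v)|-1\bigr)+|Z|=(k-1)n-(k-1)-\binom{k-1}{2}=(k-1)n-\binom{k}{2}.
\]

Finally, consider a path of $G$ that starts at some $p\in P$ with an edge of $G_2$ and ends in $V(G_1)\cup(P\setminus\{p\})$. It stays in $G_2$ until it first meets this set, so it has length at least $g$. A cycle through an added edge contains such a path, because each vertex of $P$ lies on at most one added edge. Hence $G$ has girth at least $g$. For the same reason, the vertices of $P$ that lie on no added edge form a scattered set, and there are at least $N$ of each color.
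\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For $k=2$, take a path. For $k\geq3$, take the graph of Proposition \ref{prop_ind} with $N=(k-1)M$, and grow from its scattered set, using $F_s$ for any $s\geq kM$. Each of the $s$ gates adds one vertex and $k-1$ edges and preserves unique colorability. By Lemma \ref{lem_attach}, the girth remains at least $g$.
\end{proof}

\section{List Colorings}\label{sec_list}

An extremal graph with a large scattered set is a supply of vertices of known colors, and we can use them to enforce lists.

\begin{proof}[Proof of Theorem \ref{thm_list}]
The graph of Proposition \ref{prop_ind} with $N=(k-1)M$ depends only on $k$ and $g$. Grow from its scattered set, with $s$ as in Lemma \ref{lem_growth}$(3)$ for $N=|V(H)|$. In polynomial time, this gives a $k$-extremal graph $K$ of girth at least $g$, its coloring $\nu$, and a scattered set $W$ with $|V(H)|$ vertices of each color.

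Form $G$ from the disjoint union of $K$ and $H$ as follows. For each $v\in V(H)$ and each $i\in[k]\setminus L(v)$, join $v$ to a vertex of color $i$ in $W$, using a different vertex of $W$ each time. Statement $(1)$ follows from Lemma \ref{lem_attach}.

Every $k$-coloring of $G$ can be made to agree with $\nu$ on $K$ by exactly one permutation of the colors. The colorings that agree with $\nu$ on $K$ correspond, by restriction, to the $L$-colorings of $H$. This proves $(2)$. Since $\exc_k(K)=0$, we also have
\[
\exc_k(G)=|E(H)|+\sum_{v\in V(H)}\bigl(k-|L(v)|\bigr)-(k-1)|V(H)|=\exc(H,L),
\]
which is $(3)$.
\end{proof}

With three colors, the assumption on the girth of $H$ can be met at no cost.

\begin{lem}\label{lem_subdivide}
Fix $g\geq3$. Given a graph $H$ with lists $L(v)\subseteq[3]$, one can construct in polynomial time a graph $H'$ of girth at least $g$ with $V(H)\subseteq V(H')$, and lists $L'(v)\subseteq[3]$, such that $\exc(H',L')=\exc(H,L)$ and restriction to $V(H)$ is a bijection from the $L'$-colorings of $H'$ to the $L$-colorings of $H$.
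\end{lem}
\begin{proof}
By Proposition \ref{prop_ind}, there is a $3$-extremal graph $\Lambda$ of girth at least $g$ with two vertices $s$ and $t$ that lie in different color classes and are at distance at least $g$. Replace each edge $uv$ of $H$ by a copy of $\Lambda$, identifying $s$ with $u$ and $t$ with $v$. Keep the old lists, and give the new vertices the list $[3]$.

A choice of colors at $u$ and $v$ extends to the copy if and only if the two colors differ, and then it extends uniquely. This gives the bijection. If $\Lambda$ has $\lambda$ vertices, then each copy contributes $(2\lambda-3)-2(\lambda-2)=1$ to the excess, as did the edge it replaces. A cycle of $H'$ either lies in one copy or passes through some copy from $s$ to $t$, so its length is at least $g$.
\end{proof}

\section{Algorithms and Xu's Conjecture}\label{sec_alg}

In this section, we use the switch of Example \ref{ex_switch} once more, this time to encode satisfiability in a list coloring problem of excess zero.

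Let $\Phi$ be a Boolean formula in conjunctive normal form, with variables $\xi_1,\ldots,\xi_d$ and $m\geq 1$ clauses of three literals each (repetitions are allowed). We define a graph $H$ with lists $L$ in six steps. Lists that are not specified are equal to $[3]$.
\begin{enumerate}
\item[(a)] Take vertices $w,v_1,\ldots,v_d$ with list $\{1,2\}$. Color $1$ at $v_i$ will mean that $\xi_i$ is true, and color $2$ that it is false.
\item[(b)] For each $i$, add a path $w,a_i,b_i,v_i$, in which $a_i$ and $b_i$ have list $\{1,3\}$.
\item[(c)] For the $l$th literal of the $j$th clause, add a vertex $c_{j,l}$. If the literal is $\xi_i$, join $c_{j,l}$ to $v_i$ and give it the list $\{2,3\}$. If the literal is $\neg\xi_i$, join $c_{j,l}$ to $v_i$ and $w$.
\item[(d)] For each $j$, add a path $w,p_{j,1},p_{j,2},p_{j,3}$, and join $p_{j,l}$ to $c_{j,l}$ for $l=1,2,3$.
\item[(e)] Put $z_0=w$. For $j=1,\ldots,m$, add vertices $y_j,z_j,s_j,t_j$, where $y_j$ has list $\{2,3\}$. Join $y_j$ to $z_j$, join $s_j$ to $y_j,z_j,z_{j-1}$, and join $t_j$ to $y_j,z_j,p_{j,3}$.
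\item[(f)] Add a vertex $u$ with list $\{1,2\}$, and join it to $w$ and $z_m$.
\end{enumerate}

\begin{lem}\label{lem_sat}
The graph $H$ has the following properties:
\begin{enumerate}
\item $\exc(H,L)=0$.
\item There is exactly one $L$-coloring in which $w$ has color $1$. In it, every $b_i$ has color $1$.
\item In any $L$-coloring in which $w$ has color $2$, the colors of $v_1,\ldots,v_d$ satisfy $\Phi$. If $\Phi$ is satisfiable, then such a coloring exists.
\end{enumerate}
\end{lem}
\begin{proof}
Step (a) contributes $-(d+1)$ to the excess, step (b) contributes $d$, and step (f) contributes $1$. Each of the other steps contributes $0$. This proves $(1)$. For the remaining statements, we note as in Example \ref{ex_switch} that in every $L$-coloring,
\begin{equation}\label{eq_or}
\text{if $z_{j-1}$ or $p_{j,3}$ has color $1$, then $z_j$ has color $1$.}
\end{equation}

Suppose that $w$ has color $1$. Then $a_i,b_i,v_i$ have colors $3,1,2$, every $c_{j,l}$ has color $3$, and $p_{j,1},p_{j,2},p_{j,3}$ have colors $2,1,2$. By (\ref{eq_or}), every $z_j$ has color $1$. The three neighbors of $t_j$ cannot have distinct colors, so $y_j$ has color $2$. It follows that $s_j$ and $t_j$ have color $3$ and that $u$ has color $2$. These colors do form an $L$-coloring, which proves $(2)$.

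Suppose next that $w$ has color $2$. Then $u$ has color $1$, so $z_m$ does not. If a literal is false, then its vertex $c_{j,l}$ must have color $3$. So if the $j$th clause were false, then $p_{j,1},p_{j,2},p_{j,3}$ would have colors $1,2,1$, and (\ref{eq_or}) would give color $1$ to $z_m$. Hence every clause is true.

Conversely, color the $v_i$ according to a satisfying assignment, give color $2$ to $w$, and give colors $1,3$ to $a_i,b_i$. In the $j$th clause, choose a true literal, say the $l$th. Give $c_{j,l}$ color $2$ if this literal is positive and color $1$ if it is negative, and give color $3$ to the vertices of the other two literals. Color $p_{j,1},p_{j,2},p_{j,3}$ with
\[
(3,1,2),\quad (1,3,2),\quad\text{or}\quad (1,2,3),
\]
according as $l$ is $1$, $2$, or $3$. Finally, give colors $3,2,1,1$ to $y_j,z_j,s_j,t_j$ and color $1$ to $u$. This is an $L$-coloring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hard}]
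The problem is in coNP, since a coloring with a different partition into classes certifies a negative answer. For hardness, we reduce from the complement of 3-SAT. By adding a clause that consists of a new variable, we may assume that $\Phi$ is not satisfied when all variables are false.

Apply Lemma \ref{lem_subdivide} to the pair $(H,L)$ defined above, and then apply Theorem \ref{thm_list}. We obtain a graph $G$ of girth at least $g$ with $\exc_k(G)=0$. Let $K$ be its $k$-extremal subgraph from the proof of Theorem \ref{thm_list}. The $k$-colorings of $G$ that agree with the fixed coloring of $K$ correspond, by restriction, to the $L$-colorings of $H$. Let $\nu$ be the one that corresponds to the coloring in Lemma \ref{lem_sat}$(2)$. Both $G$ and $\nu$ can be computed in polynomial time. By Lemma \ref{lem_sat}, $G$ is uniquely $k$-colorable if and only if $\Phi$ is unsatisfiable.

It remains to show that every two classes of $\nu$ induce a tree. Since $\exc_k(G)=0$, it is enough to show that every two classes induce a connected graph. Suppose that some two do not. They induce a connected subgraph of $K$, so one of their components misses $K$. Exchanging the two colors on this component gives a second $L$-coloring of $H$, in which $w$ must have color $2$. The exchanged colors are therefore $1$ and $2$. Each $b_i$ keeps color $1$, because its list does not contain $2$, and so each $v_i$ has color $2$. By Lemma \ref{lem_sat}$(3)$, setting all variables to false satisfies $\Phi$. This contradiction completes the proof.
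\end{proof}

We close with two questions that our construction does not answer. Emden-Weinert, Hougardy, and Kreuter \cite{ehk} showed that the graphs in Theorem \ref{thm_bs} can be chosen with maximum degree bounded in terms of $k$ alone. In our graphs, the maximum degree grows with $g$. Can it be bounded independently of $g$ for $k$-extremal graphs? Our graphs are also very large, since each additional color calls on Theorem \ref{thm_eh} with hyperedges larger than the previous graph. How small can a triangle-free $k$-extremal graph be?

\end{document}
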